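\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,textwidth=146mm,textheight=220mm,centering]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cexc}{c_{\mathrm{exc}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\coeff}{coeff}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=3pt}
\title[Adjoint thresholds and the quadratic volume bound]{Adjoint thresholds and the quadratic volume bound for weak Fano surfaces}
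\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Bie's theorem that the anticanonical volume of a complex $\eps$-log canonical weak del Pezzo surface is bounded below by an explicit multiple of $\eps^2$. In the nonexceptional case the constant improves from $1/3032064$ to $1/48672$. One sequence of contractions of $(-1)$-curves on the minimal resolution gives two inequalities: the volume is at least half the square of a pseudoeffective threshold, and that threshold is at least $\eps/156$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{weak del Pezzo surface} is a complex projective klt surface $X$ whose anticanonical divisor is nef and big. It is a \emph{Fano surface} when this divisor is ample. We write
\[
 V(X):=(-K_X)^2
\]
for its volume. By Alexeev's boundedness theorem \cite{Alexeev}, the volumes of $\eps$-lc Fano surfaces stay away from zero for each fixed $\eps>0$. The effective bound that follows from Alexeev--Mori \cite{AM} decays faster than any power of $\eps$.

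Bie \cite[Theorem~1.1]{Bie} recently showed that the true order is $\eps^2$. His proof estimates the determinants of the singular points, contracts the components of a complement one at a time, and then analyses the chains and cycles that can occur in the boundary. The purpose of this paper is to prove the theorem without any of these steps. No result of \cite{Bie} is used.

Fix $0<\eps\le1$. A surface is \emph{$\eps$-lc} if all its log discrepancies are at least $\eps$. Put
\[
 \cexc:=\bigl(2\cdot84^{128\cdot42^5}\bigr)^{-1},
 \qquad h_1:=\frac1{48672}.
\]
As in \cite{Bie}, the number $\cexc$ is Liu's volume bound \cite{Liu} for exceptional Fano surfaces, whose definition is recalled in Section~\ref{sec:complements}.

\begin{theorem}\label{thm:main}
Every complex $\eps$-lc weak del Pezzo surface $X$ satisfies
\[
 V(X)\ge\min\{\cexc,h_1\eps^2\}\ge\min\{\cexc,h_1\}\,\eps^2,
\]
and $V(X)\ge h_1\eps^2$ whenever its anticanonical model is nonexceptional. No inequality $V(X)\ge c\,\eps^p$ with absolute constants $c>0$ and $p<2$ holds for all these surfaces.
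\end{theorem}

Bie's statement is the same with $1/3032064$ in place of $h_1$, so Theorem~\ref{thm:main} contains it.

The lower bound passes through one intermediate invariant. For a nef and big $\Q$-divisor $P$ on a smooth projective rational surface $Y$, define the \emph{adjoint threshold}
\[
 \mu(P):=\max\{s\ge0: P+sK_Y\text{ is pseudoeffective}\}.
\]
This is the reciprocal of the Fujita invariant of $(Y,P)$.

\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item Let $Y$ be a smooth projective rational surface with $-K_Y$ big. Every nef and big $\Q$-divisor $P$ on $Y$ satisfies
\[
 P^2\ge\tfrac12\,\mu(P)^2.
\]
\item Let $X$ be an $\eps$-lc Fano surface with minimal resolution $f:Y\to X$. If $X$ has an $n$-complement that is not klt, then
\[
 \mu(-f^*K_X)\ge\frac{\eps}{n(4n+2)}.
\]
\end{enumerate}
\end{theorem}

A nonexceptional Fano surface has such a complement with $n\le6$, and $h_1=1/(2\cdot156^2)$.

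\subsection{The proof of the two inequalities}
We run the $K_Y$-minimal model program with scaling of $P$. It contracts $(-1)$-curves until it reaches a surface $Z$ equal to $\PP^2$ or a Hirzebruch surface. Each part of Theorem~\ref{thm:threshold} is read off from one surface in this sequence.

For (i), we stop at the first surface with $K^2\ge0$. Either nothing has been contracted, or $K^2=0$ exactly. In both cases $P^2$ is at least $\mu(P)$ times the anticanonical degree of the image of $P$, however many contractions have taken place. On that surface Riemann--Roch gives a pencil in $|-2K|$, which forces this degree to be at least $\mu(P)/2$.

For (ii), we take $P=f^*B$, where $B$ is the complement, and go all the way to $Z$. The divisor $P$ has order at least $\eps$ along every lc place of $(X,B)$. Since $Z$ is smooth, one of these places is a curve on $Z$ or comes from a weighted blowup with weights at most $n$. The image of $P$ therefore has a point of multiplicity at least $\eps/n$. On the other hand, when $\mu(P)$ is small, adjunction bounds the degree of this image by $(4n+2)\mu(P)$.

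Besides standard surface theory, we quote three published results. Two of them also open the argument of \cite{Bie}: Liu's bound for exceptional surfaces, and Shokurov's theorem on complements \cite{Shokurov}, which we need in the non-klt form of \cite{FFMP}. Neither involves $\eps$. The third is the theorem of Varchenko and Kawakita on weighted blowups of a smooth surface, stated in Section~\ref{sec:weights}.

\subsection{Related results and organization}
For Picard number one, Bie \cite{BieRank} obtains the better bound $\eps^2/100$. Polynomial volume estimates in all dimensions are due to Bie--Du--Yu \cite{BDY}.

From \cite{Bie} we take the reduction to a nonexceptional Fano surface, the splitting of the crepant boundary as $\Delta+f^*B$, and the use of $\eps$ as a lower bound for the order of $B$ along lc places. That a pencil bounds the volume from below is also the principle of an inequality of Zhu recalled in \cite[Remark~8.6]{Bie}. Our contraction sequence is the classical adjunction process. The numbers $\mu$ and $\lambda$ in Lemma~\ref{lem:mmp} correspond to Schicho's level and keel \cite{Schicho}; see \cite{HS} for another inequality derived from that process. Bounding the Hirzebruch surface by adjunction follows \cite{AM,Jiang}. Lemma~\ref{lem:weights} is an explicit case of the boundedness of divisors computing minimal log discrepancies on a surface \cite{MN}, which B.~Chen \cite{Chen} made effective using Newton polygons. We have not found the two inequalities of Theorem~\ref{thm:threshold} in the literature.

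Section~\ref{sec:prelim} contains the standard reductions. Section~\ref{sec:volume} proves Theorem~\ref{thm:threshold}(i). Section~\ref{sec:threshold} proves Theorem~\ref{thm:threshold}(ii) and the lower bounds of Theorem~\ref{thm:main}. Section~\ref{sec:examples} shows that the exponent is optimal.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work over $\C$ and follow \cite{KM} for singularities of pairs, except that $a(E,X,B)$ denotes the \emph{log} discrepancy. An \emph{lc place} of an lc pair $(X,B)$ is a prime divisor $E$ on or over $X$ with $a(E,X,B)=0$. Curves are irreducible and reduced. Canonical divisors on birational models are chosen compatibly.

On a smooth projective surface, a nef class has nonnegative intersection with a pseudoeffective class, and a nonzero nef class has positive intersection with a big class. Push-forward by a birational morphism of such surfaces preserves nefness, bigness, and pseudoeffectivity.

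\subsection{The anticanonical model and its resolution}

\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item The anticanonical model of an $\eps$-lc weak del Pezzo surface is an $\eps$-lc Fano surface with the same volume.
\item Let $f:Y\to X$ be the minimal resolution of a Fano surface, and write $K_Y+\Delta=f^*K_X$. Then $\Delta$ is effective and $f$-exceptional, all $f$-exceptional curves are smooth and rational, $-K_Y$ is big, and $Y$ is rational.
\end{enumerate}
\end{lemma}
\begin{proof}
By the base-point-free theorem \cite[Theorem~3.3]{KM}, $-K_X$ is the pullback of an ample $\Q$-divisor under a birational morphism $X\to X'$ to a normal surface. Pushing forward identifies this divisor with $-K_{X'}$. The morphism is thus crepant, which gives (i).

In (ii), $K_Y$ is $f$-nef, so $\Delta\ge0$ by the negativity lemma \cite[Lemma~3.39]{KM}. Hence $-K_Y=-f^*K_X+\Delta$ is big and all plurigenera of $Y$ vanish. Klt singularities are rational \cite[Theorem~5.22]{KM}. This gives the assertion on exceptional curves and, with Kawamata--Viehweg vanishing, $h^1(\mathcal O_Y)=h^1(\mathcal O_X)=0$. Now apply Castelnuovo's criterion.
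\end{proof}

\subsection{Complements}\label{sec:complements}
An \emph{$n$-complement} of $X$ is a $\Q$-divisor $B\ge0$ such that $(X,B)$ is lc and $n(K_X+B)$ is a principal divisor. We say that it is not klt if the pair $(X,B)$ is not. A Fano surface $X$ is \emph{nonexceptional} if $(X,G)$ fails to be klt for some effective $G\sim_\R-K_X$, and \emph{exceptional} otherwise.

\begin{proposition}\label{prop:complement}
Let $X$ be a Fano surface.
\begin{enumerate}
\item If $X$ is exceptional, then $V(X)\ge\cexc$.
\item If $X$ is nonexceptional, then it has an $n$-complement that is not klt, with $n\in\{1,2,3,4,6\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For exceptional $X$, there is a positive integer $I\le\cexc^{-1}$ such that $IK_X$ is Cartier \cite[Corollary~4.5]{Liu}. Then $IK_X^2$ is a positive integer, which gives (i).

For (ii) we use \cite[Theorems~4 and~5]{FFMP} with zero boundary and zero nef part. They state that a klt Fano variety of absolute coregularity zero or one has an $n$-complement of that coregularity, with $n\in\{1,2,3,4,6\}$. For an lc Calabi--Yau surface pair, coregularity at most one just means that the pair is not klt. It is therefore enough to find an effective $\Q$-divisor $G'\sim_\Q-K_X$ with $(X,G')$ lc but not klt.

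Choose $0\le G\sim_\R-K_X$ and $E$ with $a(E,X,G)\le0$. As $X$ is $\Q$-factorial, these conditions define a rational polyhedron in the space of divisors supported on $G$. So we may assume that $G$ is a $\Q$-divisor with $G\sim_\Q-K_X$. Let $c\in(0,1]$ be its lc threshold. Then $G'=cG+\frac{1-c}{m}A$ works, where $m$ is large and divisible and $A\in|-mK_X|$ is general.
\end{proof}

\section{Adjoint contractions and the volume inequality}\label{sec:volume}

In this section $Y$ is a smooth projective rational surface with $-K_Y$ big, $P$ is a nef and big $\Q$-divisor on $Y$, and $\mu=\mu(P)$.

\subsection{The contraction sequence}
We first recall what the minimal model program with scaling gives here.

\begin{lemma}\label{lem:mmp}
There are contractions of $(-1)$-curves
\[
 Y=Y_0\longrightarrow Y_1\longrightarrow\cdots\longrightarrow Y_r=Z
\]
and numbers $0\le s_0\le\cdots\le s_r=\mu$ with the following properties. Let $g_i:Y\to Y_i$ be the composite, and put $K_i=K_{Y_i}$, $P_i=g_{i*}P$, and $N_i=P_i+s_iK_i$.
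\begin{enumerate}
\item Each $N_i$ is nef, and
\begin{equation}\label{eq:decomposition}
 P+s_iK_Y=g_i^*N_i+R_i
\end{equation}
with $R_i$ effective and $g_i$-exceptional.
\item Either $Z=\PP^2$ and $N_r\equiv0$, or $Z=\FF_e$ and $N_r\equiv\lambda F$, where $F$ is a fibre of a ruling and $\lambda\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $Y_i$ has been constructed. Its cone of curves is rational polyhedral. Indeed, write $-K_i\sim_\Q2A+D$ with $A$ ample and $D\ge0$. An extremal ray is negative on $K_i+A$ or on $D$. There are finitely many of the first kind, each spanned by a curve, by the cone theorem \cite[Theorem~3.7]{KM}. Those of the second kind are spanned by components of $D$.

Let $s_i$ be the largest $s\ge0$ for which $P_i+sK_i$ is nef. Then $N_i$ vanishes on some $K_i$-negative extremal ray. If this ray is not spanned by a $(-1)$-curve, then (ii) holds for $Y_i$ by \cite[Theorem~1.28]{KM}, and we stop. Otherwise let $\pi:Y_i\to Y_{i+1}$ contract this curve $E_i$. Since $P_i\cdot E_i=s_i$,
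\[
 P_i+sK_i=\pi^*(P_{i+1}+sK_{i+1})+(s-s_i)E_i
 \qquad\text{for all }s.
\]
Taking $s=s_i$ shows that $s_{i+1}\ge s_i$. Iterating the identity then gives \eqref{eq:decomposition}. The process ends because the Picard number drops.

By \eqref{eq:decomposition}, $P+s_rK_Y$ is pseudoeffective. It has degree zero on the pullback of a line or of $F$, which is a nef class of negative canonical degree. Hence $s_r=\mu$.
\end{proof}

\subsection{An antibicanonical pencil}

\begin{lemma}\label{lem:pencil}
If $S$ is a smooth projective rational surface with $-K_S$ big and $K_S^2\ge0$, then $h^0(S,-2K_S)\ge2$.
\end{lemma}
\begin{proof}
Write $K=K_S$. Since $h^2(-K)=h^0(2K)=0$, Riemann--Roch gives $h^0(-K)\ge1+K^2$. We may therefore assume $K^2=0$, and we choose $D\in|-K|$.

A big divisor of square zero is not nef, so there is a curve $C$ with $K\cdot C\ge1$. It is a component of $D$. Thus $L=2D-C$ is effective, and $h^2(L)=h^0(K-L)=0$. Riemann--Roch and adjunction give
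\[
 h^0(-2K)\ge h^0(L)\ge1+\tfrac12(2K+C)\cdot(3K+C)
 =2K\cdot C+p_a(C)\ge2.\qedhere
\]
\end{proof}

\subsection{From the threshold to the volume}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}\textup{(i)}]
In Lemma~\ref{lem:mmp}, each contraction raises $K^2$ by one, and $K_Z^2\ge8$. Let $i$ be the least index with $K_i^2\ge0$. We claim that
\begin{equation}\label{eq:degree}
 P^2\ge\mu\,(-K_i\cdot P_i).
\end{equation}
For $i=0$ this says $P\cdot(P+\mu K_Y)\ge0$, which holds because $P$ is nef. For $i>0$ we have $K_i^2=0$, and
\[
 P^2\ \ge\ P\cdot(P+s_iK_Y)\ \ge\ P\cdot g_i^*N_i
 \ \ge\ \mu\,(-K_Y\cdot g_i^*N_i)\ =\ \mu\,(-K_i\cdot P_i).
\]
The first inequality holds because $-K_Y$ is big, and the second by \eqref{eq:decomposition}. The third holds because $P+\mu K_Y$ is pseudoeffective and $N_i$ is nef. The equality follows from the projection formula and $K_i^2=0$. This proves \eqref{eq:degree}.

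By Lemma~\ref{lem:pencil}, the moving part $M$ of $|-2K_i|$ is a nonzero nef integral divisor. As $-K_i$ is big, $-K_i\cdot M\ge1$. Since $P_i$ is nef and $P_i+\mu K_i$ is pseudoeffective,
\[
 -2K_i\cdot P_i\ \ge\ M\cdot P_i\ \ge\ \mu\,(-K_i\cdot M)\ \ge\ \mu.
\]
Substitution in \eqref{eq:degree} gives $P^2\ge\mu^2/2$.
\end{proof}

\begin{remark}
It would not be enough to assume $-K_Y$ nef and effective. On a relatively minimal rational elliptic surface with an ample divisor $A$, the divisors $P=-K_Y+\delta A$ have $\mu(P)\ge1$, while $P^2\to0$ as $\delta\to0^+$.
\end{remark}

\section{Bounded weights and the threshold estimate}\label{sec:threshold}

\subsection{An lc place with small weights}\label{sec:weights}
We use the following form of a theorem of Varchenko; see \cite[Theorem~1]{Kawakita} and \cite[Theorem~6.40]{KSC}.
\begin{quote}
Let $(Z,\Theta)$ be an lc pair with $Z$ a smooth surface and $\Theta\ge0$. If a closed point $z$ is the centre of an lc place, then some lc place is the exceptional divisor of a weighted blowup in suitable local coordinates at $z$.
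\end{quote}

\begin{lemma}\label{lem:weights}
Let $Z$ be a smooth surface and $\Theta\ge0$ a $\Q$-divisor with $n\Theta$ integral. Suppose $(Z,\Theta)$ is lc but not klt. Then there are an lc place $E$ and a closed point $z\in Z$ such that
\[
 \ord_ED\le n\mult_zD
 \qquad\text{for every effective $\Q$-divisor $D$ on $Z$.}
\]
\end{lemma}
\begin{proof}
If $\Theta$ has a component of coefficient one, take it for $E$ and let $z$ be any of its points. Otherwise the theorem above applies at some point $z$, with coordinates $x,y$. For coprime positive integers $p,q$, let $E_{p,q}$ be the divisor of the blowup with these weights. If $\sum c_{jk}x^jy^k$ is a local equation of $n\Theta$, then
\[
 n\,a(E_{p,q},Z,\Theta)=\varphi(p,q):=
 \max_{c_{jk}\ne0}\bigl((n-j)p+(n-k)q\bigr).
\]
Only the vertices of the Newton polygon matter. So on the positive real quadrant $\varphi$ is the maximum of finitely many integral linear forms. It is nonnegative there and has a zero.

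After exchanging $x$ and $y$ if necessary, there is a zero with $0<p/q\le1$. Choose the largest such ratio. It is rational, so we take $p,q$ to be coprime integers, and $E=E_{p,q}$ is an lc place. We claim that $q\le n$. If $p=q$, then $q=1$. If $p<q$, then $\varphi(p+t,q)>0$ for small $t>0$. A form that computes $\varphi(p+t,q)$ for all small $t\ge0$ therefore satisfies
\[
 n-j>0,\qquad (n-j)p+(n-k)q=0.
\]
Thus $q$ divides the positive integer $n-j$, which proves the claim.

An equation of multiplicity $m$ at $z$ contains a monomial of degree $m$. That monomial has weight at most $qm\le nm$, and the lemma follows.
\end{proof}

\subsection{The degree on the last surface}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}\textup{(ii)}]
Let $B$ be the given complement. With $\Delta$ as in Lemma~\ref{lem:standard}, put
\[
 P=f^*B\sim_\Q-f^*K_X,\qquad \Gamma=\Delta+P,\qquad \mu=\mu(P).
\]
Both $P$ and $\Gamma$ are effective, and $K_Y+\Gamma=f^*(K_X+B)$. In particular $n(K_Y+\Gamma)$ is principal and $n\Gamma$ is integral. Every lc place $E$ of $(X,B)$ satisfies
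\begin{equation}\label{eq:order}
 \ord_EP=a(E,X,0)-a(E,X,B)\ge\eps.
\end{equation}

Apply Lemma~\ref{lem:mmp} to $P$. Write $g=g_r$, $P_Z=g_*P$, and $\Gamma_Z=g_*\Gamma$. Since $n(K_Y+\Gamma)$ is principal, $K_Y+\Gamma=g^*(K_Z+\Gamma_Z)$. Hence $(Z,\Gamma_Z)$ is lc and has the same lc places as $(X,B)$. Since $P$ is nef, the negativity lemma gives $g^*P_Z\ge P$. Take $E$ and $z$ from Lemma~\ref{lem:weights} for $(Z,\Gamma_Z)$. For every very ample divisor $H$ on $Z$ we obtain
\begin{equation}\label{eq:multiplicity}
 \eps\le\ord_EP\le\ord_EP_Z\le n\mult_zP_Z\le n\,(P_Z\cdot H).
\end{equation}
If $Z=\PP^2$, then $P_Z\equiv-\mu K_Z$ has degree $3\mu$. So $\mu\ge\eps/(3n)$, which suffices.

Now let $Z=\FF_e$, so that $P_Z\equiv-\mu K_Z+\lambda F$. We also write $F$ for a general fibre on $Y$; then $P\cdot F=2\mu$. We may assume $2\mu<\eps/n$, since otherwise we are done. It remains to bound $e$ and $\lambda$.

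Let $C$ be any horizontal curve on $Y$, that is, any curve with $F\cdot C\ge1$. Then
\begin{equation}\label{eq:small}
 \coeff_CP\le P\cdot F<\eps/n.
\end{equation}
By \eqref{eq:order}, $C$ is not an lc place, so $\gamma:=\coeff_C\Gamma\le1-1/n$. Adjunction gives
\[
 -2\le(K_Y+C)\cdot C=(1-\gamma)C^2-(\Gamma-\gamma C)\cdot C\le(1-\gamma)C^2.
\]
Thus every horizontal curve has $C^2\ge-2n$. The strict transform of a section $\sigma\subset\FF_e$ with $\sigma^2=-e$ has square at most $-e$, so
\[
 e\le2n.
\]

Since $\Gamma\cdot F=2$, we can choose a horizontal component $C$ of $\Gamma$. The nonzero coefficients of $B$ are at least $1/n$, so \eqref{eq:small} shows that $C$ is not the strict transform of a component of $B$. It is therefore $f$-exceptional. Consequently $P\cdot C=0$ and $K_Y\cdot C=-2-C^2\le2n-2$. Being horizontal, $C$ is not a component of $R_r$. Intersecting \eqref{eq:decomposition} with $C$ gives
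\[
 \lambda\le(\lambda F+R_r)\cdot C=(P+\mu K_Y)\cdot C\le(2n-2)\mu.
\]

Finally, $H=\sigma+(e+1)F$ is very ample on $Z$, with $-K_Z\cdot H=e+4$ and $F\cdot H=1$. Therefore
\[
 P_Z\cdot H=(e+4)\mu+\lambda\le(4n+2)\mu,
\]
and \eqref{eq:multiplicity} yields $\eps\le n(4n+2)\mu$.
\end{proof}

\subsection{Proof of the quadratic bound}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:standard}(i), we can replace $X$ by its anticanonical model. The exceptional case is Proposition~\ref{prop:complement}(i). In the nonexceptional case, Proposition~\ref{prop:complement}(ii) provides an $n$-complement that is not klt, with $n\le6$. The minimal resolution $f:Y\to X$ is rational with $-K_Y$ big, by Lemma~\ref{lem:standard}(ii). Both parts of Theorem~\ref{thm:threshold} thus apply to $P=-f^*K_X$, and
\[
 V(X)=P^2\ge\frac{\mu(P)^2}{2}
 \ge\frac{\eps^2}{2n^2(4n+2)^2}\ge\frac{\eps^2}{48672}.
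\]
The second displayed inequality of Theorem~\ref{thm:main} holds because $\eps\le1$.
\end{proof}

\section{Examples and the optimal exponent}\label{sec:examples}

Bie \cite[Proposition~9.1]{Bie} proves optimality with cyclic quotients of $\PP^2$. We use a variant of his construction on $\PP^1\times\PP^1$, for which a congruence bounds the discrepancies.

\begin{proposition}\label{prop:example}
Let $u\ge2$ be an integer, $m=u^2+1$, and $\eps_u=m^{-1/2}$. There is an $\eps_u$-lc toric Fano surface $T_u$ with $V(T_u)=8\eps_u^2$.
\end{proposition}
\begin{proof}
Let $T_u$ be defined by the fan of the four coordinate quadrants and the lattice
\[
 \Lambda=\bigl\{\tfrac1m(a,b):a,b\in\Z,\ b\equiv ua\pmod m\bigr\}.
\]
This lattice contains $\Z^2$ with index $m$. Since $u$ is prime to $m$, the vectors $(\pm1,0)$ and $(0,\pm1)$ are primitive in $\Lambda$. The induced finite map $\PP^1\times\PP^1\to T_u$ therefore has degree $m$ and is \'etale in codimension one. Hence $T_u$ is Fano and $V(T_u)=8/m$.

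The toric divisor of a primitive vector $\frac1m(a,b)\in\Lambda$ has log discrepancy $(|a|+|b|)/m$. This is the value of the function that is linear on each cone and equals one on the ray generators. Now $a^2+b^2\equiv(1+u^2)a^2\equiv0\pmod m$, so
\[
 \frac{|a|+|b|}{m}\ge\frac{\sqrt{a^2+b^2}}{m}\ge\eps_u.
\]
The $\eps_u$-lc condition can be checked on a toric log resolution, so it holds.
\end{proof}

For $p<2$, the ratio $V(T_u)/\eps_u^p=8\eps_u^{2-p}$ tends to zero as $u\to\infty$. This proves the last assertion of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{Alexeev}
V.~Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. \textbf{5} (1994), 779--810.

\bibitem{AM}
V.~Alexeev and S.~Mori, \emph{Bounding singular surfaces of general type}, in: Algebra, Arithmetic and Geometry with Applications, Springer, 2004, 143--174.

\bibitem{Bie}
P.~Bie, \emph{Sharp quadratic bounds for anticanonical volumes of weak Fano surfaces}, arXiv:2609.06845, version dated October 13, 2026.

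\bibitem{BieRank}
P.~Bie, \emph{Sharp volume bounds in Picard rank one and polynomial bounds for log Calabi--Yau surfaces}, arXiv:2609.23763.

\bibitem{BDY}
P.~Bie, P.~Du, and Z.~Yu, \emph{Sharp polynomial upper bounds for anticanonical volumes}, arXiv:2610.10537.

\bibitem{Chen}
B.~Chen, \emph{Upper bound of discrepancies of divisors computing minimal log discrepancies on surfaces}, arXiv:2009.03613.

\bibitem{FFMP}
F.~Figueroa, S.~Filipazzi, J.~Moraga, and J.~Peng, \emph{Complements and coregularity of Fano varieties}, Forum Math. Sigma \textbf{13} (2025); arXiv:2211.09187.

\bibitem{HS}
C.~Haase and J.~Schicho, \emph{An inequality for adjoint rational surfaces}, arXiv:1306.3389.

\bibitem{Jiang}
C.~Jiang, \emph{Bounding the volumes of singular weak log del Pezzo surfaces}, Internat. J. Math. \textbf{24} (2013); arXiv:1305.6435.

\bibitem{Kawakita}
M.~Kawakita, \emph{Divisors computing the minimal log discrepancy on a smooth surface}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 187--192; arXiv:1606.01611.

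\bibitem{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem{KSC}
J.~Koll\'ar, K.~E.~Smith, and A.~Corti, \emph{Rational and Nearly Rational Varieties}, Cambridge Stud. Adv. Math. 92, Cambridge University Press, 2004.

\bibitem{Liu}
J.~Liu, \emph{Remark on complements on surfaces}, Forum Math. Sigma \textbf{11} (2023), e42.

\bibitem{MN}
M.~Musta\c{t}\u{a} and Y.~Nakamura, \emph{A boundedness conjecture for minimal log discrepancies on a fixed germ}, arXiv:1502.00837.

\bibitem{Schicho}
J.~Schicho, \emph{The parametric degree of a rational surface}, Math. Z. \textbf{254} (2006), 185--198; arXiv:math/0506097.

\bibitem{Shokurov}
V.~V.~Shokurov, \emph{Complements on surfaces}, J. Math. Sci. (New York) \textbf{102} (2000), 3876--3932.

\end{thebibliography}
\end{document}
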